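\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper, margin=1.4in]{geometry}

\newcommand{\BS}{\omega^\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\BP}{\mathfrak{B}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\vartriangleleft}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcounter{cl}[theorem]
\newtheorem{claim}[cl]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Ladder mice and Borel combinations of projective sets]{Ladder Mice and the $\sigma$-Algebra Generated by the Projective Sets}
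\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the mice that correspond to determinacy for the $\sigma$-algebra generated by the projective sets, addressing a question of Aguilera, M\"uller, and Schlicht. We first show that if $\delta$ is Woodin, then every $\delta^+$-homogeneously Suslin set is unraveled by a covering of size less than $\delta$ (Theorem \ref{thm:unravel}). We then derive the determinacy of the $\sigma$-algebra from mice with a ladder and $\alpha$ cardinals above it, for all countable $\alpha$ (Theorem \ref{thm:upper}). Finally, we prove that no weaker mice suffice: in every projectively correct mouse satisfying $\ZFC$, this determinacy is equivalent to closure under such mice (Corollary \ref{cor:equiv}), and the minimal such mice are computable from winning strategies (Theorem \ref{thm:compute}).
\end{abstract}

\maketitle

\section{Introduction}

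We write $\BS$ for the Baire space and call its elements \emph{reals}. A set $A\subset\BS$ gives rise to a Gale--Stewart game, in which two players produce a real $y$ one digit at a time:
\[
\begin{array}{c|ccccc}
\mathrm{I} & y_0 & & y_2 & & \dots\\ \hline
\mathrm{II} & & y_1 & & y_3 & \dots
\end{array}
\]
The run is won by Player I if $y\in A$, and by Player II if not. We call $A$ \emph{determined} if one of them has a winning strategy. This article concerns the following pointclass.

\begin{definition}
$\BP$ is the least $\sigma$-algebra on $\BS$ that contains every projective set.
\end{definition}

Thus $B\in\BP$ just in case there are projective sets $A_n$ and a Borel set $C\subset\mathcal P(\omega)$ such that
\[ y\in B\iff \{n: y\in A_n\}\in C. \]
A \emph{code} for $B$ is a real that lists definitions of the sets $A_n$, their real parameters, and a Borel code for $C$.

Projective determinacy ($\PD$) is equivalent to the existence of the $\omega_1$-iterable premice $M_n^\sharp(x)$ for all $n$ and all reals $x$ (see \cite{MSW}). Aguilera, M\"uller, and Schlicht \cite[Theorem 5.4]{AMS} derived $\BP$-determinacy from the existence, over every real, of a mouse of class $S_{\omega+1}$. A minimal such mouse has a Woodin cardinal $\delta$ and, for each $n$, an initial segment with $n$ Woodin cardinals above $\delta$. Their paper ends by asking for the consistency strength of $\BP$-determinacy.

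The corresponding problem for the $\sigma$-algebra generated by the $\boldsymbol\Pi^1_1$ sets is well understood. Steel \cite{St82} obtained lower bounds by extending Friedman's argument for Borel games \cite{Fr71}. Neeman \cite{Ne00,Ne06} matched them by showing that $\boldsymbol\Pi^1_1$ sets can be \emph{unraveled}, in the sense of Martin's proof of Borel determinacy \cite{Ma85}. See also \cite{Ha15} for a level-by-level analysis.

We carry out such an analysis for the projective sets. The relevant large cardinal notion is Rudominer's \emph{ladder} \cite{Ru97}: a sequence of cardinals $\delta_n$ of a mouse $M$ such that $\delta_n$ is Woodin in the initial segment $M_n^\sharp(M|\delta_n)$, though perhaps not in $M$. Ladders were used by Rudominer, Woodin, and Schlutzenberg to prove mouse set theorems \cite{Ru23,Sc24}. We call a mouse \emph{$\alpha$-tall} if it satisfies $\ZFC^-$ and has a ladder with $\alpha$ cardinals above it.\\

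\paragraph{{\bf Summary of results}}
In Section \ref{sec:unravel} we unravel homogeneously Suslin sets by coverings that lie strictly below a Woodin cardinal. The bound on the size is essential: it ensures that a covering built in $M_n^\sharp(M|\delta_n)$ remains a covering in $M$.

In Section \ref{sec:upper} we use one such covering at each rung of a ladder to prove $\BP$-determinacy from the following hypothesis:
\begin{equation}\tag{$*$}\label{hyp}
\text{for every $\alpha<\omega_1$, every real belongs to an $\alpha$-tall mouse.}
\end{equation}

In Section \ref{sec:lower} we show that, below an $\alpha$-tall mouse, a relation in $\BP$ can tell a mouse from a non-iterable competitor. It follows that a projectively correct mouse satisfying $\ZFC$ is a model of $\BP$-determinacy exactly when its own initial segments witness \eqref{hyp}.

In Section \ref{sec:further} we recover the minimal tall mice from winning strategies. We also show that $\BP$-determinacy lies strictly between $\PD$ and the hypothesis of \cite{AMS}.

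These results locate $\BP$-determinacy exactly in the hierarchy of mice. They stop short of a formal equiconsistency, since we do not derive \eqref{hyp} from determinacy in an arbitrary universe (see Question \ref{q}).

\section{Unraveling below a Woodin cardinal}\label{sec:unravel}

We use coverings in the form given in \cite[\S20]{Ke95}.

\begin{definition}
A \emph{covering} of a nonempty pruned tree $T$ is a triple $(\tilde T,\pi,\varphi)$ such that:
\begin{enumerate}
\item $\tilde T$ is a nonempty pruned tree and $\pi\colon\tilde T\to T$ is monotone and preserves length;
\item $\varphi$ sends strategies in $\tilde T$ to strategies for the same player in $T$, and the first $\ell$ levels of $\varphi(\Sigma)$ depend only on the first $\ell$ levels of $\Sigma$;
\item every play by $\varphi(\Sigma)$ is the image under $\pi$ of a play by $\Sigma$.
\end{enumerate}
It is a \emph{$k$-covering} if the two trees have the same first $2k$ levels and $\pi$ is the identity there. It \emph{unravels} $A\subset[T]$ if $\pi^{-1}(A)$ is clopen in $[\tilde T]$.
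\end{definition}

\begin{theorem}\label{thm:unravel}
Let $\delta$ be a Woodin cardinal and let $A\subset\BS$ be $\delta^+$-homogeneously Suslin. Let $T\in V_\delta$ be a nonempty pruned tree, let $\tau\colon T\to\omega^{<\omega}$ be monotone and length preserving, and let $k<\omega$. Then some $k$-covering of $T$ that belongs to $V_\delta$ unravels $\tau^{-1}(A)$.
\end{theorem}

Fix these objects and an uncountable cardinal $\gamma<\delta$ with $T\in V_\gamma$. Put $A_1=A$ and $A_0=\BS\setminus A$.

\subsection{Alternating chains}
In this section, an \emph{extender with critical point $\kappa$ and support $V_\rho$} is a function
\[ E(X)=j(X)\cap V_\rho\qquad(X\subset V_\kappa), \]
where $j\colon V\to M$ has critical point $\kappa$, $\rho$ is inaccessible, $\kappa<\rho<j(\kappa)$, and $V_\rho\subset M$. Suppose that $M$ and $N$ are inner models, closed under $2^{\aleph_0}$-sequences, which agree on $V_{\kappa+1}$, and that $E$ is such an extender in $M$. Then $\Ult(N,E)$ is closed under $2^{\aleph_0}$-sequences and agrees with $M$ on $V_\rho$, and the ultrapower map $j$ satisfies $j(X)\cap V_\rho=E(X)$.

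An \emph{alternating chain} consists of models $M_{-1}=M_0=V$ and
\[ M_{n+1}=\Ult(M_{n-1},E_n). \]
Here $E_n$ is an extender of $M_n$ with critical point $\kappa_n$, we have $\kappa_n<\kappa_{n+1}$, and the support of $E_n$ is $V_\rho^{M_n}$ for the least inaccessible $\rho$ of $M_n$ above $\kappa_{n+1}$. For $\varepsilon\in\{0,1\}$, \emph{branch $\varepsilon$} is the direct limit of the models $M_n$ with $n\equiv\varepsilon \pmod 2$. Such a chain is a countably closed iteration tree on $V$ whose extenders have increasing inaccessible strengths, so the following applies.

\begin{theorem}[Martin--Steel \cite{MaSt89,MaSt94}]\label{thm:branch}
At least one branch of every alternating chain is wellfounded.
\end{theorem}

The next lemma is the main construction of \cite{MaSt89} (see also \cite{Ne10}). We include the proof because we need the stated form of the supports.

\begin{lemma}[Martin--Steel]\label{lem:chains}
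There are alternating chains $\mathcal C^y$, for $y\in\BS$, with extenders in $V_\delta$ and critical points above $\gamma$, such that:
\begin{enumerate}
\item $\kappa_0$ does not depend on $y$, and $E_n$ and $\kappa_{n+1}$ depend only on $y\res(n+1)$;
\item if $y\notin A_\varepsilon$, then branch $\varepsilon$ of $\mathcal C^y$ is illfounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta>0$ and a finite sequence $z$ from $V_{\delta+\beta}$, let $\tp(\kappa,\beta,z)\subset V_\kappa$ code the theory of $(V_{\delta+\beta},\in,\delta,z)$ with parameters in $V_\kappa$. Say that $\kappa$ \emph{reflects} $(\beta,z)$ if, for each inaccessible $\rho\in(\kappa,\delta)$, some extender with critical point $\kappa$ and support $V_\rho$ sends $\tp(\kappa,\beta,z)$ to $\tp(\rho,\beta,z)$. As $\delta$ is Woodin, unboundedly many $\kappa<\delta$ do so. Say that $(M,\beta,z)$ \emph{matches} $(N,\beta',z')$ \emph{at $\kappa$} if the models agree on $V_{\kappa+1}$, $\tp^M(\kappa,\beta,z)=\tp^N(\kappa,\beta',z')$, and $\kappa$ reflects $(\beta,z)$ in $M$.

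Given such a match, let $0<\xi<\beta$, and let $z^\frown w$ be a sequence from $V^M_{\delta+\xi}$. In $M$, choose $\kappa^*>\kappa$ reflecting $(\xi,z^\frown w)$, let $u=\tp(\kappa^*,\xi,z^\frown w)$, and let $E$ witness that $\kappa$ reflects $(\beta,z)$ for the least inaccessible $\rho>\kappa^*$. Let $j\colon N\to N^*=\Ult(N,E)$. Then
\[ \tp^{N^*}(\rho,j(\beta'),j(z'))=\tp^M(\rho,\beta,z). \]
This theory says of $u,\kappa^*\in V_\rho$ that objects like $\xi$ and $w$ exist. So there are $\xi^*<j(\beta')$ and $w^*$ such that
\[ (N^*,\xi^*,j(z')^\frown w^*)\text{ matches }(M,\xi,z^\frown w)\text{ at }\kappa^*. \]
If $\beta=\xi+1$, we can have $j(\beta')=\xi^*+1$. We refer to this as \emph{one step}.

Let $S$ be a tree on $\omega\times Z$ with $p[S]=A$, with $\delta^+$-complete homogeneity measures $\mu_s$. Let $i_{s,t}\colon\Ult(V,\mu_s)\to\Ult(V,\mu_t)$ be the natural maps, let $S^s=i_{\emptyset,s}(S)$, and let $e_s=[\mathrm{id}]_{\mu_s}$. By the pigeonhole principle, there are large ordinals $c,c'$ with $c+1<c'$ and $\tp(\delta,c,S^\frown t)=\tp(\delta,c',S^\frown t)$ for all $t\in Z^{<\omega}$. We use the same symbols for the images of these objects in the models of a chain.

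For $s$ of length $n$ we construct the chain up to $M_{2n}$, an ordinal $\beta_s$, and a sequence $t_s$, such that
\[ (\Ult(M_{2n},\mu_s),\beta_s+1,{S^s}^\frown e_s)\text{ matches }(M_{2n-1},c+1,S^\frown t_s)\text{ at }\kappa_{2n}. \]
Begin with $\beta_\emptyset=c$ and some $\kappa_0>\gamma$ reflecting $(c+1,S)$.

Let $s'$ extend $s$ by one digit. Put $N'=\Ult(M_{2n},\mu_{s'})$ and $\beta'=i_{s,s'}(\beta_s)$. Since $i_{s,s'}$ is the identity on $V_{\delta+1}$, applying it to the first triple preserves the match. Take one step with $\xi=\beta'$ and $w=\langle e_{s'}(n)\rangle$. This gives $E_{2n}$ and an extension $t_{s'}$ of the image of $t_s$ such that $(M_{2n+1},c,S^\frown t_{s'})$ matches $(N',\beta',{S^{s'}}^\frown e_{s'})$. In particular, $M_{2n+1}\models(s',t_{s'})\in S$.

Now replace $c$ by $c'$ and take one step with $\xi=c+1$ and $w$ empty. This gives $E_{2n+1}$, a map $j\colon N'\to\Ult(N',E_{2n+1})$, and an ordinal $\xi^*<j(\beta')$. By the agreement of types, $\xi^*$ is a successor, say $\beta_{s'}+1$. As $N'$ is closed under $\delta$-sequences in $M_{2n}$, the map $j$ is the restriction of the ultrapower map $M_{2n}\to M_{2n+2}$, and its target is $\Ult(M_{2n+2},\mu_{s'})$. This completes the recursion.

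If $y\notin A$, the tree $S_y$ is wellfounded, while the sequences $t_{y\res n}$ yield a branch through its image along branch $1$. So branch $1$ is illfounded. If $y\in A$, the tower $\langle\mu_{y\res n}\rangle$ is wellfounded, with limit maps $i_{y\res n,\infty}$. Since $\beta_{s'}<j(i_{s,s'}(\beta_s))$, the ordinals $i_{y\res n,\infty}(\beta_{y\res n})$, computed in $M_{2n}$, descend along branch $0$.
\end{proof}

Only countably many extenders occur in the chains $\mathcal C^y$. Fix a Mahlo cardinal $\eta<\delta$ such that all belong to $V_\eta$. For $y\notin A_\varepsilon$ there are ordinals $\alpha^y_n<\eta$ such that, with $j_n\colon M_{n-1}\to M_{n+1}$ the maps of $\mathcal C^y$,
\begin{equation}\label{eq:desc}
\alpha^y_{n+1}<j_n(\alpha^y_n)\ \text{ if }n\not\equiv\varepsilon,\qquad
\alpha^y_{n+1}<\alpha^y_n\ \text{ if }n\equiv\varepsilon\pmod 2.
\end{equation}
Indeed, every element of $M_n$ lies in the image of a set of size less than $\eta$. Collapsing one such set of ordinals shows that branch $\varepsilon$ is illfounded below the image of $\eta$. Replacing each term $\beta$ of a descending sequence by finitely many terms $\omega\cdot\beta+i$ makes it descend at every stage.

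\subsection{The covering}
In the auxiliary game, each move includes a set that restricts the next move, as in Neeman's rank games \cite{Ne00,Ne06}. The game has two sides. On one the players must move into these sets, and on the other they must avoid them. A diagonal argument will make any strategy behave identically on the two sides, along the two branches of an alternating chain.

A \emph{proposal} is a triple $m=(a,\kappa,U)$, where $a\in V_\gamma$, $\kappa\in(\gamma,\eta)$ is measurable, and $U\subset V_\gamma\times V_{\kappa+1}$. A \emph{reply} to $m$ is a pair $r=(b,X)\in V_\gamma\times V_{\kappa+1}$. We write $u\in_1Y$ for $u\in Y$ and $u\in_0Y$ for $u\notin Y$.

\begin{definition}\label{def:game}
The game $T^*$ begins with $2k$ moves in $T$. Then, in round $n=0,1,\dots$, Player I plays a proposal $m_n=(a_n,\kappa_n,U_n)$ and Player II plays a reply $r_n=(b_n,X_n)$. The moves $a_0,b_0,a_1,\dots$ must continue the position in $T$. The \emph{side} of the run is the $\varepsilon$ such that $r_0\in_\varepsilon U_0$. The remaining rules are these:
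\begin{enumerate}
\item $r_n\in_\varepsilon U_n$.
\item If $n\not\equiv\varepsilon\pmod 2$, then $m_{n+1}\in V_{\kappa_n}$ and $m_{n+1}\in_\varepsilon X_n$.
\item If $n\equiv\varepsilon\pmod 2$, then $\kappa_{n+1}>\kappa_n$, and together with $m_{n+1}$ Player I plays an extender $E$ such that $m_{n+1}\in_\varepsilon E(X_n)$. Its critical point is $\kappa_n$, and its support is $V_\rho$ for the least inaccessible $\rho>\kappa_{n+1}$.
\item Together with $m_{n+1}$, Player I plays a function $h_{n+1}\colon\BS\to\eta$. If $n\geq1$ and $t\in T$ is the position reached before this move, then $h_{n+1}(y)<h_n(y)$ for all $y\notin A_\varepsilon$ that extend $\tau(t)$.
\end{enumerate}
Let $\pi\colon T^*\to T$ erase the auxiliary objects.
\end{definition}

Rule (4) uses a device of Wind{\ss}us (see \cite{Ko98}). It guarantees that every infinite run $x^*$ on side $\varepsilon$ has $\tau\pi(x^*)\in A_\varepsilon$. The tree $T^*$ may have terminal positions. Call a strategy \emph{total} if it provides a legal move for its owner at every position consistent with it where the owner is to move.

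\begin{lemma}\label{lem:lift}
To each total strategy $\Sigma$ in $T^*$ one can assign a strategy $\varphi(\Sigma)$ for the same player in $T$ such that every play by $\varphi(\Sigma)$ is the projection of an infinite play by $\Sigma$. The first $\ell$ levels of $\varphi(\Sigma)$ depend only on the first $\ell$ levels of $\Sigma$.
\end{lemma}

\begin{proof}
For the first $2k$ moves, $\varphi(\Sigma)$ copies $\Sigma$. Afterwards we build an alternating chain along with the play. At stage $n$ we have positions
\[ p\in M_n\text{ on side }e,\qquad q\in M_{n-1}\text{ on side }d, \]
where $e\equiv n\pmod 2$ and $d=1-e$. Each is consistent with the image of $\Sigma$ in its model, which we also call $\Sigma$, and both project to the current position in $T$. All choices are made using a fixed wellorder of $V_\eta$.

\medskip\noindent\emph{Case 1: $\Sigma$ is a strategy for Player I.}
We arrange that $p$ and $q$ end with the same proposal $(a_n,\kappa_n,U_n)$. For $n=0$ they both end with the first proposal of $\Sigma$, and their sides will be fixed by the replies chosen next.

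Suppose Player II plays $b$ in $T$. In $M_{n-1}$, let $P$ be the set of proposals with which $\Sigma$ answers $q^\frown(b,X)$, as $X$ ranges over the sets with $(b,X)\in_dU_n$. By rule (2), $P\subset V_{\kappa_n}$. Let $X^*=P$ if $e=1$, and $X^*=V_{\kappa_n}\setminus P$ if $e=0$. Thus, for $m\in V_{\kappa_n}$,
\[ m\in_eX^*\iff m\in P. \]
If $(b,X^*)\in_dU_n$, then the answer $m$ of $\Sigma$ to this reply satisfies both $m\in P$ and $m\in_dX^*$, which is impossible. Hence $(b,X^*)\in_eU_n$. Since the two models agree on $V_{\kappa_n+1}$, this reply is legal after $p$ in $M_n$.

There $\Sigma$ answers, by rule (3), with an extender $E_n$ and a proposal $m_{n+1}\in_eE_n(X^*)$. That is, $m_{n+1}\in E_n(P)$. Let
\[ j\colon M_{n-1}\to M_{n+1}=\Ult(M_{n-1},E_n). \]
Then $m_{n+1}\in j(P)$. By the definition of $P$, in $M_{n+1}$ there is a reply $(b,X)$ after $j(q)$, on side $d$, which $\Sigma$ answers with $m_{n+1}$. We now have the two positions required at stage $n+1$, and $\varphi(\Sigma)$ plays the first coordinate of $m_{n+1}$.

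\medskip\noindent\emph{Case 2: $\Sigma$ is a strategy for Player II.}
We use the chain $\mathcal C^y$, where $y$ is the image under $\tau$ of the play in $T$. By Lemma \ref{lem:chains}(1), each piece of the chain is known by the time it is needed. We arrange that $p$ and $q$ end with the same reply $(b_n,X)$, and that their last proposals have second coordinate $\kappa_n=\crit(E_n)$.

Let $a$ be Player I's move in round $0$. Let $P$ be the set of replies $r$ such that, for some $U$, $\Sigma$ answers $(a,\kappa_0,U)$ with $r$ and $r\in U$. Let $U^*=(V_\gamma\times V_{\kappa_0+1})\setminus P$. The answer $r$ to $(a,\kappa_0,U^*)$ is not in $U^*$, for otherwise it would also be in $P$. So $r\in P$, and $\Sigma$ plays $r$ once on each side. This gives stage $0$.

Given stage $n$, suppose Player I plays $a$ in $T$. Let $j\colon M_{n-1}\to M_{n+1}$ be the ultrapower by $E_n$. Consider the proposals $m(U)=(a,\kappa_{n+1},U)$; these are the same in $M_n$ and in $M_{n+1}$. On side $e$ we accompany them with $E_n$. On each side $\varepsilon$ we accompany them with the function $h_{n+1}$ that sends $y'\notin A_\varepsilon$ to $\alpha^{y'}_{n+1}$ and the other reals to $0$. This function belongs to the relevant model by closure, and it satisfies rule (4) by \eqref{eq:desc}. Since
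\[ m(U)\in E_n(X)\iff m(U)\in j(X), \]
each $m(U)$ is legal after exactly one of $p$ and $j(q)$.

In the model that carries side $1$, let $P$ be the set of answers of $\Sigma$ to those $m(U)$ which are legal on that side. Let $U^*$ be the complement of $P$ in the set of replies. It belongs to both models. If $m(U^*)$ were legal on side $1$, its answer would lie in both $P$ and $U^*$. So it is legal on side $0$. Its answer $r$ there is outside $U^*$, and hence in $P$. Thus $\Sigma$ also plays $r$ on side $1$, against some legal $m(U)$. This gives stage $n+1$, and $\varphi(\Sigma)$ plays the first coordinate of $r$.

\medskip
In both cases, each move of $\varphi(\Sigma)$ was computed from moves of $\Sigma$ at positions of at most the same length. Let $x$ be a play by $\varphi(\Sigma)$, and let $W$ be the tree of positions consistent with $\Sigma$ that project to initial segments of $x$. By Theorem \ref{thm:branch}, some branch $\varepsilon$ of the chain is wellfounded. Let $j$ be its embedding; it fixes $x$. The images of our positions on side $\varepsilon$ form an infinite branch through $j(W)$. By absoluteness and elementarity, $W$ has an infinite branch.
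\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unravel}]
It remains to prune $T^*$. Call a position \emph{decided} if one player can force from it that the opponent is eventually unable to move. A strategy that does so is total and has no infinite plays. By Lemma \ref{lem:lift}, applied from the position in question, no position of length $2k$ is decided. As $T$ is pruned, neither is any shorter position.

Let $\tilde T$ consist of the positions with no decided initial segment. An undecided position has an undecided successor, so $\tilde T$ is pruned. A move that leaves $\tilde T$ leads to a position decided against the player who made it. Fix a forcing strategy for each decided position. Using these, every strategy in $\tilde T$ extends to a total strategy in $T^*$ with the same infinite plays. So Lemma \ref{lem:lift} makes $\tilde T$ a $k$-covering of $T$. It belongs to $V_\delta$ because $\tilde T\subset V_\eta$. The preimage of $A$ is the set of runs on side $1$, which is clopen.
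\end{proof}

\section{Determinacy from ladders}\label{sec:upper}

Premice are as in \cite{St10} and may be built over a real. A \emph{mouse} is a countable premouse that is $(\omega,\omega_1,\omega_1+1)$-iterable, with the first $\omega$ replaced by its degree of soundness where necessary. Woodinness in a premouse is understood to be witnessed by extenders on its sequence.

\begin{definition}
An \emph{$n$-rung} of a premouse $M$ is a cardinal $\delta$ of $M$ for which there is an active $N\pins M$ such that:
\begin{enumerate}
\item $\rho_\omega(N)=\delta$;
\item if $\kappa$ is the critical point of the last extender of $N$, then in $N|\kappa$, $\delta$ is Woodin and there are at least $n$ Woodin cardinals above $\delta$.
\end{enumerate}
We call $N$ a \emph{witness} for $\delta$. We say that $M$ \emph{has a ladder} if it has an $n$-rung for every $n$. In that case $\lambda^M$ is the supremum, over $n$, of the least $n$-rungs.
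\end{definition}

\begin{definition}
Let $\alpha<\omega_1$. A passive premouse $M$ is \emph{$\alpha$-tall} if it satisfies $\ZFC^-$, has a ladder, and its cardinals above $\lambda^M$ have order type at least $\alpha$.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $M\models\ZFC^-$ be a premouse with a ladder. In $M$, for every sequence $\langle A_n:n<\omega\rangle$ of projective sets, there is a covering of $\omega^{<\omega}$ whose tree has size at most $\lambda^M$ and which unravels every $A_n$.
\end{lemma}

\begin{proof}
Work in $M$. Let $\delta_\ell$ be the least $\ell$-rung; these ordinals are nondecreasing. Let $T_0=\omega^{<\omega}$. Suppose that we have a covering $T_n$ of $T_0$ in some $V_{\delta_\ell}$, with projection $\tau$. Increase $\ell$ so that $A_n$ is $\boldsymbol\Pi^1_\ell$, and let $N$ and $\kappa$ be as in the definition of an $\ell$-rung. As $\delta_\ell$ is a cardinal of $M$, acceptability implies that $M$ and $N|\kappa$ have the same $V_{\delta_\ell}$.

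In the $\ZFC$ model $N|\kappa$, the set $A_n$ is $\delta_\ell^+$-homogeneously Suslin, by \cite{MaSt89}. Theorem \ref{thm:unravel}, applied there, gives an $n$-covering $T_{n+1}\in V_{\delta_\ell}$ of $T_n$ that unravels $\tau^{-1}(A_n)$. All strategies and plays in $T_{n+1}$ that belong to $M$ lie in $V_{\delta_\ell}$. So this is a covering in $M$ too.

The inverse limit of the trees $T_n$ covers each of them, with commuting projections \cite[20.8]{Ke95}. It is as required.
\end{proof}

The next lemma transfers winning strategies to $V$. Correctness properties of this kind are familiar from \cite{Ru23,Sc24}.

\begin{lemma}\label{lem:correct}
Let $M\models\ZFC^-$ be a mouse with a ladder. Then $M$ is projectively correct. Moreover, let $\langle\psi_n:n<\omega\rangle\in M$ be a sequence of projective formulas with real parameters. If some real satisfies every $\psi_n$, then so does some real in $M$.
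\end{lemma}

\begin{proof}
We use two standard facts (see \cite{MaSt89,St95,St10}). Given a projective formula $\psi$, the following hold whenever $N\models\ZFC$ is a mouse with a sufficiently large finite number of Woodin cardinals above $\delta$. Every generic extension of $N$ by a forcing of size at most $\delta$ is correct about $\psi$; and some tree in $N$ projects to the set defined by $\psi$ in all these extensions. The first fact gives the projective correctness of $M$.

In $M$, choose for each $\psi_n$ a suitable rung $\delta_n$, a level $N_n\models\ZFC$ of its witness, and such a tree $S_n\in N_n$. Let $y$ satisfy every $\psi_n$. For $n=0,1,\dots$ in turn, run Woodin's genericity iteration \cite[Theorem 7.14]{St10} on the current iterate of $M$, using the extender algebra of the image of $N_n$ at the image of $\delta_n$. Since $\delta_n$ is a cardinal of $M$, there are no drops. The $n$th iteration makes $y$ generic over the image of $N_n$, so $y$ belongs to the projection of the image of $S_n$. This persists under the later embeddings.

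Let $i\colon M\to M_\infty$ be the resulting elementary embedding into the wellfounded direct limit. Then $y\in\bigcap_np[i(S_n)]$. The tree that searches for a member of this intersection belongs to $M_\infty$, so it has a branch there. Hence $M$ has a real in $\bigcap_np[S_n]$, and this real satisfies every $\psi_n$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every code of a set $B\in\BP$ there is $\alpha<\omega_1$, depending only on its Borel rank, such that every $\alpha$-tall mouse containing the code contains a winning strategy for one of the players in $B$. In particular, \eqref{hyp} implies that every set in $\BP$ is determined.
\end{theorem}

\begin{proof}
Let the code describe $\langle A_n\rangle$ and a Borel set $C$ of rank $\beta$. Martin's proof \cite{Ma85} of the determinacy of games of Borel rank $\beta$ on a tree uses $\ZFC^-$ and a countable number of iterated power sets of the tree, the number depending only on $\beta$. Premice satisfy $\mathsf{GCH}$. So we can choose $\alpha$ such that, in every $\alpha$-tall $M$, these games are determined on trees of size $\lambda^M$.

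Let $M$ be an $\alpha$-tall mouse containing the code. In $M$, the preimage of $B$ under the covering of Lemma \ref{lem:ladder} is Borel of rank at most $\beta$. It is therefore determined, and so is $B$. Say that $\sigma$ is a winning strategy for Player I in $M$; the other case is the same.

Suppose that $V$ has a play $y\notin B$ by $\sigma$. Let $t=\{n:y\in A_n\}$. Then $(y,t)$ satisfies the following sequence of projective conditions: $y$ is a play by $\sigma$; $t\notin C$; and, for each $n$, $n\in t\leftrightarrow y\in A_n$. By Lemma \ref{lem:correct}, $M$ contains such a pair, a contradiction.
\end{proof}

\section{Optimality of the hypothesis}\label{sec:lower}

Until the statement of Theorem \ref{thm:lower}, we assume $\PD$ and fix a real $x$ and an ordinal $\alpha$ which is the length of a wellorder recursive in $x$. All premice are built over $x$. Thus, among premice satisfying $\ZFC^-$, being $\alpha$-tall is a first-order property.

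\begin{definition}
A premouse is \emph{small} if it is tame and none of its proper initial segments is $\alpha$-tall. A \emph{candidate} is a countable, small, $\omega$-sound premouse that projects to $\omega$. Two candidates are \emph{comparable} if one is an initial segment of the other.
\end{definition}

A candidate is pointwise definable, and we identify it with its theory. For mice, the requirement of tameness is redundant. A nontame mouse has a proper initial segment satisfying $\ZFC$ with infinitely many Woodin cardinals, and the first such segment has a ladder. Iterates of small mice are small.

\begin{theorem}\label{thm:beats}
There is a relation ``$Q$ beats $P$'' in $\BP$, with a code hyperarithmetic in $x$, with the following property. If $P$ and $Q$ are incomparable candidates and $Q$ is a mouse, then $Q$ beats $P$ and $P$ does not beat $Q$.
\end{theorem}

The plan follows \cite{Fr71,St82}. We coiterate $P$ and $Q$ for as long as projective information allows. If this does not settle the matter, the coiteration has built a ladder, and what remains of the two premice is constructible over it. An argument in the style of Friedman then finds the illfounded one.

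We use the following standard consequences of $\PD$ (see \cite{St95} and \cite[\S2]{MSW}). As usual, we identify a premouse in which $\delta$ is a cutpoint with a premouse over its initial segment of height $\delta$.
\begin{enumerate}
\item[(F1)] For countable $K$, the premice $M_n^\sharp(K)$ exist and increase with $n$ under $\pins$. For each $n$, the map $K\mapsto M_n^\sharp(K)$ is projective in the codes.
\item[(F2)] Let $R$ be a tame, $\delta$-sound mouse that projects to $\delta$ or below. Suppose that $\delta$ is Woodin in $R$ or is its height. Then, for each $n$, either $R\ins M_n^\sharp(R|\delta)$ or $M_n^\sharp(R|\delta)\pins R$.
\end{enumerate}

\begin{lemma}\label{lem:small}\
\begin{enumerate}
\item No proper initial segment of a small premouse both satisfies $\ZFC$ and has a ladder.
\item Let $N$ be active, with last extender $E$. If $N$ has an $n$-rung, then so does $N|\crit(E)$. In particular, an active small premouse has no ladder.
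\item Let $R$ be a mouse in which $\delta$ is Woodin, and suppose that $M_n^\sharp(R|\delta)\pins R$ for all $n$. Then $R|\delta$ has a ladder, so $R$ is not small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a segment would be $\alpha$-tall.

(2) Let $j$ be the ultrapower map of $N$ by $E$ and let $\kappa=\crit(E)$. The ultrapower agrees with $N$ below the height of $N$, which is one of its cardinals and is at most $j(\kappa)$. So an $n$-rung of $N$ is an $n$-rung of $j(N|\kappa)$. Now use elementarity and (1).

(3) Let $N=M_n^\sharp(R|\delta)$. In $R$, take an elementary substructure of $N$ of size less than $\delta$ whose intersection with $\delta$ is a cardinal $\bar\delta$, and let $H$ be its transitive collapse. Then $H$ is sound and $\rho_\omega(H)=\bar\delta$. No extender is indexed at a cardinal, so condensation \cite[Theorem 5.1]{St10} gives $H\pins R|\delta$. Thus $\bar\delta$ is an $n$-rung of $R|\delta$.
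\end{proof}

\subsection{Hierarchies with few cardinals}
Consider a countable structure $(R,\in)$, possibly illfounded, with a distinguished transitive subset $K$ and a distinguished set of elements called \emph{levels}. Call it a \emph{thin hierarchy over $K$} if the levels are transitive, include $K$, are linearly ordered by $\in$, and each level $S$ has these properties:
\begin{enumerate}
\item $S$ is rudimentarily closed and satisfies extensionality and the foundation scheme;
\item the cardinals of $S$ that lie in $K$ are cofinal in the ordinals of $K$, of which there is no largest;
\item the remaining cardinals of $S$ are wellordered, in type less than $\alpha+\omega$.
\end{enumerate}
This is a $\Delta^1_1(x)$ condition on codes.

Let $R$ and $R'$ be thin hierarchies over the same $K$. Two levels are \emph{matched} if some isomorphism between them is the identity on $K$. We say that $R'$ \emph{exposes} $R$ if there are initial segments $I$ of the levels of $R$ and $I'$ of the levels of $R'$ such that:
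\begin{enumerate}
\item some order isomorphism $I\to I'$ sends every level to a matched one;
\item the complement of $I$ is nonempty and has no least element;
\item the complement of $I'$ is empty or has a least element.
\end{enumerate}

\begin{lemma}\label{lem:sep}
There is a $\Delta^1_1(x)$ set $D$ of pairs of codes such that, whenever $R'$ exposes $R$, we have $(R,R')\in D$ and $(R',R)\notin D$.
\end{lemma}

\begin{proof}
We first show that distinct levels of a thin hierarchy are not matched. Suppose that $g$ is an isomorphism from a level $S$ onto a level $S'\in S$ which is the identity on $K$. Note that if $g$ fixes all members of some $w\in S$, then it fixes $w$, because its range is transitive.

The height of $S'$ is an ordinal of $S$ moved by $g$. Every moved ordinal has $S$-cardinality outside $K$, so we can choose a moved ordinal $a$ whose $S$-cardinality $\kappa$ is least. Then $g$ fixes every ordinal below $\kappa$, and hence it fixes $\kappa$ and every subset of $\kappa\times\kappa$ in $S$. Let $f\colon\kappa\to a$ be a bijection in $S$. The bijections $f$ and $g(f)$ induce the same ordering of $\kappa$. So $g(f)\circ f^{-1}\in S$ is an order isomorphism from $a$ to $g(a)$. By foundation in $S$, $g(a)=a$, a contradiction.

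Thus each level of $R$ is matched with at most one level of $R'$, and conversely. Suppose that $I,I'$ witness that $R'$ exposes $R$, and that $J',J$ witness that $R$ exposes $R'$. Then $I\neq J$. If $I\subsetneq J$, the isomorphism $J\to J'$ maps $J\setminus I$ onto $J'\setminus I'$. The latter set has a least element and the former does not, which is absurd. The case $J\subsetneq I$ is symmetric.

So the $\Sigma^1_1(x)$ relation of exposure is disjoint from its converse, and $D$ exists by the effective separation theorem.
\end{proof}

\subsection{The coiteration}
Let $P$ and $Q$ be candidates. Coiterate them by least disagreement, padding the trees as needed. At a limit stage $\theta$, let $K_\theta$ be the common part and $\delta_\theta$ its height. Let $\mathcal Q_\theta$ be the least initial segment of any $M_n^\sharp(K_\theta)$ over which one can define either a new bounded subset of $\delta_\theta$ or a counterexample to its Woodinness. On each side, choose a cofinal wellfounded branch whose model has $\mathcal Q_\theta$ as an initial segment. There is at most one such branch \cite[Theorem 6.12]{St10}.

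A side \emph{fails} if $\mathcal Q_\theta$ exists but the side has no such branch, or if at any stage its next model is illfounded or not small. The \emph{$n$-guided coiteration} is this process, stopped as soon as the models are lined up, a side fails, or we reach a limit stage at which there is no $\mathcal Q_\theta\ins M_n^\sharp(K_\theta)$. These coiterations extend one another as $n$ increases.

\begin{proof}[Proof of Theorem \ref{thm:beats}]
We begin with two claims about this process.

\begin{claim}\label{cl:ctbl}
Each $n$-guided coiteration is countable.
\end{claim}

Otherwise its first $\omega_1$ stages are described by a subset of $\omega_1$ that is projective in the codes. By $\PD$ and Solovay's argument, this set belongs to $L[y]$ for a real $y$ that computes $P$ and $Q$. Since $\omega_1^{L[y]}<\omega_1$, the model $L[y]$ contains a coiteration of two countable premice of length $\omega_1^{L[y]}+1$. This contradicts the proof of the comparison lemma \cite[Theorem 3.11]{St10} in $L[y]$.

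\begin{claim}\label{cl:true}
If $Q$ is a mouse, then in each $n$-guided coiteration its tree follows its strategy, its side does not fail, and $\mathcal Q_\theta$ exists at every limit stage reached.
\end{claim}

At a limit stage $\theta$, let $R$ be the model given by the strategy. Since $Q$ is sound and projects to $\omega$, $R$ is $\delta_\theta$-sound and projects below $\delta_\theta$. Let $R_0\ins R$ be least of height at least $\delta_\theta$ that defines a new bounded subset of $\delta_\theta$ or a counterexample to its Woodinness. By (F2) and Lemma \ref{lem:small}(3), $R_0\ins M_k^\sharp(K_\theta)$ for some $k$. So $R_0=\mathcal Q_\theta$, and the claim follows.

\medskip
Call the pair $(P,Q)$ \emph{long} if the lengths of its $n$-guided coiterations are not eventually constant. In that case, consider the union of these coiterations. Let $K$ be its common part and $\lambda$ the height of $K$. On each side, the \emph{main branch} is the set of nodes that lie below all sufficiently large nodes in the tree order.

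\begin{claim}\label{cl:long}
If $(P,Q)$ is long, then $K$ has a ladder, $\lambda^K=\lambda$, and each main branch is the unique cofinal branch of its tree.
\end{claim}

The length of every extender used is a cardinal of $K$. For arbitrarily large $n$, there are arbitrarily late limit stages $\theta$ with $M_n^\sharp(K_\theta)\pins\mathcal Q_\theta$. At such a stage both models extend $\mathcal Q_\theta$, so $\mathcal Q_\theta\pins K$ and $\delta_\theta$ is an $n$-rung of $K$. Thus $K$ has a ladder. Let $\gamma_n$ be its least $n$-rung. The models $K_\theta$ just considered satisfy $\ZFC$, so they have no ladder, by Lemma \ref{lem:small}(1). A witness for $\gamma_n$ has height below the next cardinal of $K$. It follows that the $\gamma_n$ are cofinal in $\lambda$.

Suppose that an extender $E$ of length greater than $\gamma_n$ is used on either side. Then $\gamma_n$ is an $n$-rung of the premouse whose last extender is $E$. By Lemma \ref{lem:small}(2), $K|\crit(E)$ has an $n$-rung, which is also an $n$-rung of $K$. So $\crit(E)>\gamma_n$. Let $\xi_n$ be the first stage at which the least disagreement is above $\gamma_n$. By what we have just shown, no extender used from then on is applied to a model before stage $\xi_n$. Hence $\xi_n$ lies below all later nodes in both trees. As the $\xi_n$ are cofinal, the claim follows.

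\medskip
Suppose that $(P,Q)$ is long and that the main branch on the side of $P$ drops only finitely often. Let $P_\infty$ be its direct limit. If this side uses extenders cofinally often, put $P^*=P_\infty$. Otherwise $P_\infty$ is wellfounded and projects below $\lambda$, and we let $P^*$ be its least initial segment of height at least $\lambda$ that defines a new bounded subset of $\lambda$. In both cases $P^*$ is an $\omega$-model that end-extends $K$ and has no bounded subsets of $\lambda$ outside $K$. Its \emph{levels} are its proper initial segments of height greater than $\lambda$. Define $Q^*$ likewise.

\begin{claim}\label{cl:top}
$P^*$ is a thin hierarchy over $K$, and its wellfounded levels have the form $J_\xi(K)$. If $P^*$ is wellfounded, it is the first level of the $J$-hierarchy over $K$ that defines a new bounded subset of $\lambda$. The same holds for $Q^*$.
\end{claim}

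Here we count $K$ itself as the first level of the $J$-hierarchy. Every level $S$ of $P^*$ has a ladder, with supremum $\lambda$, and is elementarily equivalent to a proper initial segment of a small premouse. So $S$ is passive, by Lemma \ref{lem:small}(2).

If $\kappa>\lambda$ is a successor cardinal of $S$, then $S|\kappa$ satisfies $\ZFC^-$ and is not $\alpha$-tall. So it contains an isomorphism of its cardinals above $\lambda$ with a proper initial segment of our wellorder of type $\alpha$. Hence the cardinals of $S$ outside $K$ are wellordered in type less than $\alpha+\omega$, and $P^*$ is thin.

Next, $P^*$ itself is passive. If its side eventually stops moving, this is Lemma \ref{lem:small}(2). Otherwise, for each $n$, all late enough models on the main branch have an $n$-rung. If they were active, then their initial segments up to the critical point of the last extender would have $n$-rungs too. Past the last drop these segments are elementarily equivalent, so they would have ladders, contrary to Lemma \ref{lem:small}(1).

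Finally, if $P_\infty$ is wellfounded, then it projects below $\lambda$, being an iterate of a sound premouse that projects to $\omega$. The claim follows.

\medskip
We now say that \emph{$Q$ beats $P$} if one of the following holds:
\begin{enumerate}
\item the side of $P$ fails in some $n$-guided coiteration;
\item $(P,Q)$ is long and the main branch on the side of $P$ drops infinitely often;
\item $(P,Q)$ is long, neither main branch drops infinitely often, and $(P^*,Q^*)\in D$.
\end{enumerate}
By (F1), Claim \ref{cl:ctbl}, and projective uniformization, there is for each $n$ a projective function $c_n$ which assigns to $(P,Q)$ a code for the $n$-guided coiteration, together with the identification of the earlier codes with initial parts of it. The definitions of the $c_n$ from $x$ can be found recursively in $n$. Codes for the main branches and for $P^*$ and $Q^*$ are arithmetical in $\langle c_n(P,Q):n<\omega\rangle$, and we use these codes in (3). Thus (1)--(3) are $\Delta^1_1(x)$ conditions on this sequence. So the relation belongs to $\BP$ and has a code hyperarithmetic in $x$.

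Let $P$ and $Q$ be incomparable, with $Q$ a mouse. Their coiteration cannot end with wellfounded models that are lined up, since this would make them comparable (see the proof of \cite[Corollary 3.12]{St10}). If $(P,Q)$ is not long, then by Claim \ref{cl:true} the side of $P$ fails and that of $Q$ does not, and we are done.

Suppose it is long. By Claim \ref{cl:long}, the main branch on the side of $Q$ is the one chosen by its strategy. So it drops finitely often and $Q^*$ is wellfounded. If the other main branch drops infinitely often, we are done again, so assume it does not.

If $P^*$ were wellfounded, Claim \ref{cl:top} would give $P^*=Q^*$. At least one side moves cofinally often, so $P_\infty$ and $Q_\infty$ would be lined up, which is impossible. Thus $P^*$ is illfounded. Being an $\omega$-model, it has an illfounded level and no least one. Its wellfounded levels define no new bounded subset of $\lambda$, so by Claim \ref{cl:top} they form an initial segment of the levels of $Q^*$. Therefore $Q^*$ exposes $P^*$. By Lemma \ref{lem:sep}, $Q$ beats $P$ and $P$ does not beat $Q$.
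\end{proof}

\subsection{Tall mice from determinacy}
We now drop the standing assumptions of this section.

\begin{theorem}\label{thm:lower}
Let $N$ be a projectively correct transitive model of $\ZFC$, possibly $V$ itself, which satisfies $\BP$-determinacy. Let $M$ be a premouse of height $\omega_1^N$ whose proper initial segments are mice that belong to $N$, and suppose that cofinally many of them project to $\omega$. Then, for every $\alpha<\omega_1^N$, cofinally many of them are $\alpha$-tall.
\end{theorem}

\begin{proof}
By correctness, $\PD$ holds in $V$. Suppose that the conclusion fails for $\alpha$. Reorganize $M$ as a premouse over a real $x$ that codes a long enough initial segment projecting to $\omega$. We may then assume that $x$ computes a wellorder of type $\alpha$ and that all proper initial segments of $M$ are small.

Call a candidate a \emph{$\theta$-candidate} if its height is at least $\theta$ and none of its proper initial segments of height at least $\theta$ projects to $\omega$. Distinct $\theta$-candidates are incomparable. For each $\theta<\omega_1^N$, some $P_\theta\pins M$ is a $\theta$-candidate.

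For a real $z$, let $\theta(z)=\omega_1^{L[z]}$, and consider the $\theta(z)$-candidates that are recursive in $z^\sharp$. If exactly one of them beats all the others, call it $f(z)$. For each sentence $\psi$, the set
\[ B_\psi=\{z: f(z)\text{ is defined and satisfies }\psi\} \]
is Turing invariant and belongs to $\BP$, with a code in $N$. The model $N$ computes membership in it correctly. In $N$, each $B_\psi$ contains or avoids a cone. So there is $w\in N$ such that $f$ takes at most one value on the reals $z\geq_Tw$ of $N$.

Let $z_0\geq_Tw$ be a real of $N$ and let $\theta=\theta(z_0)$. The real $z_0^\sharp$ computes an enumeration of the dense subsets of Cohen forcing in $L[z_0]$. Build a Cohen real $c\in N$ over $L[z_0]$ by alternately taking the least extension that meets the next dense set and appending the next bit of the theory of $P_\theta$. Let $z=z_0\oplus c$. Then $\theta(z)=\theta$ and $P_\theta\leq_Tz^\sharp$. By Theorem \ref{thm:beats}, $f(z)=P_\theta$.

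Thus $P_{\theta(z_0)}$ is the same for all such $z_0$. But the ordinals $\theta(z_0)$ are cofinal in $\omega_1^N$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $M$ be a projectively correct mouse that satisfies $\ZFC$. The following are equivalent:
\begin{enumerate}
\item $M$ satisfies that every set in $\BP$ is determined.
\item For every $\alpha<\omega_1^M$, every real of $M$ belongs to an $\alpha$-tall proper initial segment of $M|\omega_1^M$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(1)\Rightarrow(2)$, apply Theorem \ref{thm:lower} to the model $M$ and the premouse $M|\omega_1^M$. Conversely, assume (2). For a code in $M$, the ordinal $\alpha$ of Theorem \ref{thm:upper} can be taken below $\omega_1^M$. So $M$ contains a strategy that is winning in $V$, and by correctness it is winning in $M$.
\end{proof}

\section{Further consequences}\label{sec:further}

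\subsection{Recovering mice from strategies}
The next result makes no assumption that the reals belong to mice. Let $\alpha$ be recursive in $x$, and suppose that there is an $\alpha$-tall $x$-mouse. By passing to an initial segment and then to a hull, we find one that is pointwise definable and has no $\alpha$-tall proper initial segment. Call an $\alpha$-tall premouse with these two properties \emph{minimal}.

\begin{theorem}\label{thm:compute}
Assume $\PD$, let $\alpha$ be recursive in $x$, and let $M$ be a minimal $\alpha$-tall $x$-mouse. There is a game in $\BP$, with a code hyperarithmetic in $x$, which Player II wins and in which every winning strategy computes the theory of $M$.
\end{theorem}

\begin{proof}
Use Theorem \ref{thm:beats} with $\alpha+2$ in place of $\alpha$. Write $J(M)$ for the next level above $M$. By minimality, $J(M)$ is a candidate. It is a mouse because $M\models\ZFC^-$, so that iterations of $J(M)$ correspond to iterations of $M$. Distinct candidates of the form $J(M')$, with $M'$ minimal $\alpha$-tall, are incomparable.

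In the game, Player I names a sentence $\psi$ and Player II announces a truth value. Then each plays a candidate of the above form. The premouse $M'$ of Player II must give $\psi$ the announced value, and that of Player I the opposite value. If Player I violates these requirements, Player II wins. If only Player II does, Player I wins. Otherwise Player II wins just in case her candidate beats that of Player I.

Player II wins by announcing the value of $\psi$ in $M$ and playing $J(M)$. A strategy that announces the wrong value for some $\psi$ is defeated when Player I names $\psi$ and plays $J(M)$. So the first moves of any winning strategy give the theory of $M$.
\end{proof}

\subsection{Comparison with earlier hypotheses}
Suppose that there is a $0$-tall mouse. Its initial segment up to the first rung has the same reals, and so is a projectively correct model of $\ZFC+\PD$. The least initial segment that is such a model therefore has no $0$-tall initial segment. By Corollary \ref{cor:equiv}, it does not satisfy $\BP$-determinacy. Hence $\PD$ does not imply $\BP$-determinacy.

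In the other direction, let $M$ be a mouse of class $S_{\omega+1}$. If it is tame, then it has an initial segment $R$ with a Woodin cardinal $\delta$ such that $M_n^\sharp(R|\delta)\pins R$ for all $n$. By the proof of Lemma \ref{lem:small}(3), $R|\delta$ has a ladder. So, whether tame or not, $M$ has a proper initial segment that satisfies $\ZFC$ and has a ladder. By Lemma \ref{lem:ladder} and Borel determinacy, this segment satisfies $\BP$-determinacy. Thus a single mouse of the class used in \cite{AMS} already yields a transitive model of $\ZFC$ and $\BP$-determinacy.

Theorem \ref{thm:lower} needs mice to reach up to $\omega_1$. A positive answer to the following question would remove that assumption.

\begin{question}\label{q}
Does $\ZFC$ together with $\BP$-determinacy prove that, for every $\alpha<\omega_1$, every real belongs to an $\omega_1$-iterable $\alpha$-tall premouse?
\end{question}

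\end{document}
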